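# Higher rank rigidity in modular index theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modular spectral triples and modular Fredholm modules have Chern characters in twisted cyclic cohomology, where the quantum group $G_q$ has a fundamental class in the classical dimension. We prove that a modular Chern character detects this class if and only if $G=SU(2)$. No restriction is placed on the von Neumann algebra, the strictly semifinite weight or the finite degree of summability. The obstruction is a rigidity theorem: in rank at least two, every finitely summable modular Fredholm module with a relevant twist is a perturbation of a unique degenerate module. We also show that, for every $G$, the fundamental class is detected by a cup product of modular Chern characters, one for each positive root and one for each circle factor of the maximal torus.

## 1. Introduction

The Chern character of the Dirac operator on a closed spin manifold remembers the dimension, since its Hochschild class is integration over the manifold [Co]. Let $G$ be a simply connected compact semisimple Lie group of dimension $d$ and rank $r\ge1$, and let $q\in(0,1)$. For the coordinate algebra $\mathcal O(G_q)$ of the $q$-deformation this picture breaks down, because its Hochschild homology vanishes in degree $d$. This is the dimension drop [FT, MNW].

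On the algebraic side the remedy is known. After twisting by an automorphism, as in [KMT], a fundamental class reappears in degree $d$ [HK1, HK3, BZ]. On the analytic side one replaces the operator trace by a weight. This leads to the modular spectral triples and modular Fredholm modules of Kaad [Ka] and of Rennie, Sitarz and Yamashita [RSY], whose Chern characters are twisted cyclic cocycles. The two sides meet in the question:

*Is the fundamental class of $G_q$ detected by a modular Chern character?*

Much is known in rank one. Hadfield and Krähmer found a twisted cyclic $3$-cocycle on $SU_q(2)$ which detects the fundamental class [HK2]. Krähmer, Rennie and Senior gave a residue formula for its Hochschild class, using data which are not a modular spectral triple [KRS]; see [KW] for the Podleś sphere. The local $3$-cocycles of the Kaad–Senior triple are trivial [KaS], and Kaad showed that its Chern character is a coboundary [Ka]. Finally, a modular Fredholm module over $SU_q(2)$ which does detect the fundamental class was given in [RSY]. We know of no earlier result on the question for a group of higher rank.

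We answer it for all $G$. The *dimension* of a twisted cyclic class is the least degree in which it can be represented up to periodicity. Over $\mathcal O(G_q)$ it is at most $d$.

**Theorem 1.** *The following are equivalent.*

1. *Some finitely summable Lipschitz regular modular $\theta$-spectral triple over $\mathcal O(G_q)$ has a Chern character of dimension $d$.*
2. *Some finitely summable modular Fredholm module over $\mathcal O(G_q)$ has a Chern character of dimension $d$.*
3. $G=SU(2)$.

The implication (1)⇒(2) is in [Ka], and (3)⇒(1) is a small addition to [RSY]. The main assertion is (2)⇒(3). It assumes no equivariance, and it allows any twist.

*Why is higher rank different?*

Let $t_1,\dots,t_r\in\mathcal O(G_q)$ be the diagonal matrix coefficients of the highest weight vectors in the fundamental representations. Write $\{\sigma_z\}$ for the modular group of the weight and $\mathscr L^p$ for the derived $L^p$-ideal of [Ka].

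**Theorem 2.** *Let $(\mathcal O(G_q),\mathcal N,F)$ be a $p$-summable modular Fredholm module, and let $e\in\mathcal N$ be the unit of $\mathcal O(G_q)$. Suppose that two of the elements $t_1,\dots,t_r$ are eigenvectors of $\sigma_i$ with eigenvalues in $(0,1)$. Then there is a unique $F'\in e\mathcal Ne$ which commutes with $\mathcal O(G_q)$ and satisfies $Fe-F'\in\mathscr L^p$. It is a selfadjoint unitary of $e\mathcal Ne$, fixed by the modular group, and it anticommutes with the grading in the even case. The Chern character of $F$ is zero in twisted cyclic cohomology.*

We show that for $r\geq2$ the hypothesis holds for every twist with non-zero homology in degree $d$. Theorem 2 also determines the twisted index pairing up to one constant (Corollary 5.1), and the result has the form found in [Ka] for $SU_q(2)$.

The closest relative of Theorem 2 is Puschnigg's theorem on finitely summable Fredholm modules over higher rank lattices [Pu], which builds on [BFGM]. The strategy of trivializing a cocycle along one contracting element and then passing to its centralizer is familiar from $L^p$-cohomology of groups; see [CT]. In our case the elements $t_k$ are only left invertible. An estimate on the relative position of the ranges of their powers makes up for this.

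*What can modular index theory still say about the fundamental class?*

Let $\ell$ be the number of positive roots, so that $d=2\ell+r$. Soibelman's representations give an embedding $\iota$ of $\mathcal O(G_q)$ into a tensor product of $\ell$ Toeplitz type algebras and $r$ algebras of Laurent polynomials.

**Theorem 3.** *For every $G$ there are explicit finitely summable modular Fredholm modules $\mathcal F_1,\dots,\mathcal F_{\ell+r}$ over these factors such that*
$$\iota^*\big(\mathrm{Ch}(\mathcal F_1)\,\#\cdots\#\,\mathrm{Ch}(\mathcal F_{\ell+r})\big)$$
*has dimension $d$ and detects the fundamental class. Its twist is the inverse of the twist of the Haar state.*

The required cyclic cocycle therefore exists in all ranks, and the obstruction in Theorem 1 is analytic. In particular, a cup product of modular Chern characters need not be a modular Chern character.

## 2. Modular Chern characters

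In this section we recall what we need from [Ka, Sections 2, 4 and 5] and define the dimension of a Chern character.

Let $\mathcal N$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$ and a normal strictly semifinite faithful weight $\phi=\tau(\Delta\,\cdot)$. Put $\sigma_t=\mathrm{Ad}\,\Delta^{it}$. We write $\mathcal N^\sigma$ for the fixed point algebra, on which $\phi$ is a semifinite trace, and $\mathcal N_{\rm an}$ for the entire elements.

For $p\in[1,\infty)$, the $*$-ideal $\mathscr L^p\subseteq\mathcal N_{\rm an}$ consists of those $x$ for which $t\mapsto\Delta^{1/p}\sigma_{it}(x)$ is a locally bounded map into $L^p(\tau)$. We use the norm $|x|_p:=\|\Delta^{1/p}x^*\|_{L^p(\tau)}$. It has the following properties, where $a,b\in\mathcal N_{\rm an}$.

* **(N1)** If $a^*a\le C^2b^*b$, then $|ax|_p\le C|bx|_p$. In particular $|ax|_p\le\|a\|\,|x|_p$.
* **(N2)** $|xa|_p\le\|\sigma_{i/p}(a)\|\,|x|_p$.
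* **(N3)** An eigenvector $x$ of the modular group lies in $\mathscr L^p$ if and only if $\phi(|x|^p)<\infty$, and then $|x|_p^p=\phi(|x|^p)$.

For (N1), write $a=wb$ with $w\in\mathcal N$ and $\|w\|\le C$. Property (N2) is the bimodule estimate of [Ka], and (N3) holds because $|x|$ commutes with $\Delta$. By (N3), a Cauchy sequence in $\mathscr L^p\cap\mathcal N^\sigma$ which is bounded in operator norm converges in $\mathscr L^p\cap\mathcal N^\sigma$.

A *$p$-summable modular Fredholm module* $(\mathcal A,\mathcal N,F)$ consists of a $*$-algebra $\mathcal A\subseteq\mathcal N_{\rm an}$, invariant under all $\sigma_z$, and a selfadjoint unitary $F\in\mathcal N^\sigma$ with $[F,\mathcal A]\subseteq\mathscr L^p$. In the even case there is also a grading $\gamma\in\mathcal N^\sigma$ which commutes with $\mathcal A$ and anticommutes with $F$. In the odd case we put $\gamma=1$. We assume that $\mathcal A$ has a unit $e$, but we allow $e\neq1$. Adjoining $1$ brings us back to the setting of [Ka].

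Let $n$ be the least integer of the parity of the module with $n+1\ge p$. The Chern character is the class in $H^n_\lambda(\mathcal A,\sigma_i)$ of the twisted cyclic cocycle
$$\mathrm{Ch}(F)(a_0,\dots,a_n)=\tfrac12\,\phi\big(\gamma F[F,a_0]\cdots[F,a_n]\big).$$
The Chern character of a finitely summable Lipschitz regular modular spectral triple is by definition that of its phase.

**Lemma 2.1.** *If $\mathcal A$ has countable dimension, it is spanned by elements $a$ such that $\sigma_z(a)=\kappa^{-iz}a$ for some $\kappa>0$ and all $z$. In particular $\sigma_i$ is diagonalizable, and $\sigma_i(a)=\kappa a$ implies $\sigma_z(a)=\kappa^{-iz}a$.*

*Proof.* Let $a\in\mathcal A$. Some finite dimensional subspace contains $\sigma_z(a)$ for uncountably many $z$, and hence by analyticity for all $z$. So the orbit of $a$ spans a finite dimensional space. On this space $\{\sigma_t\}_{t\in\mathbb R}$ is a continuous group of isometries, and it is therefore diagonalizable. ∎

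For an automorphism $\sigma$ of $\mathcal A$, let ${}_\sigma\mathcal A$ be the bimodule with $a\cdot x\cdot b=\sigma(a)xb$. We write $H_n(\mathcal A,\sigma)$ for the Hochschild homology $H_n(\mathcal A,{}_\sigma\mathcal A)$. If $\sigma$ is diagonalizable, there is a Connes exact sequence [KMT, HK1]
$$\cdots\to H_{n-1}(\mathcal A,\sigma)^*\to H^{n-2}_\lambda(\mathcal A,\sigma)\xrightarrow{S}H^n_\lambda(\mathcal A,\sigma)\to H_n(\mathcal A,\sigma)^*\to\cdots$$

**Definition 2.2.** Two twisted cyclic classes are *$S$-equivalent* if they agree after applying suitable powers of $S$. The *dimension* of a class is the least degree of a class which is $S$-equivalent to it.

Suppose that $H_n(\mathcal A,\sigma)=0$ for $n>d$. The exact sequence then shows that every class has dimension at most $d$, and that a class of the parity of $d$ is $S$-equivalent to a unique class of degree $d$. The dimension equals $d$ exactly when this class of degree $d$ is non-zero on $H_d(\mathcal A,\sigma)$.

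**Lemma 2.3.** *Let $(\mathcal A,\mathcal N,F)$ be a $p$-summable modular Fredholm module with $\mathcal A$ of countable dimension. Let $F'$ be a selfadjoint unitary of $e\mathcal N^\sigma e$ which commutes with $\mathcal A$ and, in the even case, anticommutes with $\gamma$. If $Fe-F'\in\mathscr L^p$, then $\mathrm{Ch}(F)=0$ in $H^n_\lambda(\mathcal A,\sigma_i)$.*

*Proof.* We have $Fa-aF'=(Fe-F')a\in\mathscr L^p$. Thus $F\oplus F'$ is a $p$-summable modular Fredholm module over $M_2(\mathcal A)$, in the corner of $M_2(\mathcal N)$ given by $1\oplus e$. Its character restricts to $\mathrm{Ch}(F)$ on the upper left copy of $\mathcal A$ and to zero on the lower right copy.

The generalized trace is an isomorphism in twisted cyclic cohomology, by Morita invariance of Hochschild homology and the exact sequence. Both corner embeddings are inverse to it. They therefore induce the same map. ∎

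## 3. Preliminaries on $G_q$

In this section we fix our conventions and record two standard descriptions of $\mathcal O(G_q)$.

Let $\Lambda$ be the weight lattice, $\alpha_k$ the simple roots, $\omega_k$ the fundamental weights, $\rho=\sum\omega_k$ and $Q_+=\sum\mathbb N_0\alpha_k$. Put $q_k=q^{(\alpha_k,\alpha_k)/2}$. The Hopf $*$-algebra $U_q(\mathfrak g)$ has the usual generators, with $K_k$ group-like, $E_k^*=K_kF_k$, and coproduct
$$E_k\mapsto E_k\otimes K_k+1\otimes E_k,\qquad F_k\mapsto F_k\otimes1+K_k^{-1}\otimes F_k .$$
We write $U^-U^0U^+$ for its triangular decomposition.

From now on $\mathcal A=\mathcal O(G_q)$. It is spanned by the matrix coefficients $C_{\xi,\eta}(X)=\langle\xi,X\eta\rangle$ of the unitary highest weight modules $V_\lambda$. Let $v_\lambda$ be a unit highest weight vector, and let $v_k'$ be the normalization of $F_kv_{\omega_k}$. The contractions
$$t_\lambda=C_{v_\lambda,v_\lambda},\qquad t_k=t_{\omega_k},\qquad x_k=C_{v_k',v_{\omega_k}},\qquad y_k=C_{v_{\omega_k},v_k'}$$
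will be our main tools. Note that $t_\lambda t_\mu=t_{\lambda+\mu}$.

### 3.1. The Gauss decomposition

The following is essentially the embedding of De Concini and Lyubashenko [DL].

**Lemma 3.1.** *The $t_\lambda$ form an Ore set in $\mathcal A$. The localization $\mathcal R\supseteq\mathcal A$ is the skew group algebra $(U^+\otimes U^+)\rtimes\Lambda$, where $\lambda\in\Lambda$ corresponds to $t_\lambda$, and the generators of the two copies of $U^+$ correspond to multiples of $x_kt_k^{-1}$ and $y_kt_k^{-1}$. Moreover,*
$$x_kt_\lambda=q^{(\lambda,\alpha_k)}t_\lambda x_k,\qquad y_kt_\lambda=q^{(\lambda,\alpha_k)}t_\lambda y_k.\tag{3.1}$$
*For each $a\in\mathcal A$, some $t_\lambda a$ lies in the algebra generated by the $t_k,x_k,y_k$.*

*Proof.* Put $B_-=U^-U^0$ and $B_+=U^0U^+$. The formula $J(a)(X\otimes Y)=a(XY)$ defines an injective algebra homomorphism $J:\mathcal A\to B_-^*\otimes B_+^*$.

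Let $\mathcal E_-\subseteq B_-^*$ be the graded dual of $U^-$, extended so as to be invariant under right multiplication by the $K_k$. Define $\mathcal E_+\subseteq B_+^*$ in the same way, using left multiplication. The Drinfeld pairing is non-degenerate [Ja, Chapters 6 and 8], so both are algebras isomorphic to $U^+$. Let $e^\lambda$ be the character of $B_\pm$ with $K_k\mapsto q^{(\lambda,\alpha_k)}$. The coproduct gives $fe^\lambda=q^{(\lambda,\beta)}e^\lambda f$ for $f\in\mathcal E_\pm$ of degree $\beta\in Q_+$.

Set $\mathcal R=\bigoplus_\lambda(\mathcal E_-\otimes\mathcal E_+)(e^\lambda\otimes e^\lambda)$. For an orthonormal basis $\{\zeta\}$ of weight vectors we have $J(C_{\xi,\eta})=\sum_\zeta C_{\xi,\zeta}|_{B_-}\otimes C_{\zeta,\eta}|_{B_+}$, which lies in $\mathcal R$. Furthermore $J(t_\lambda)=e^\lambda\otimes e^\lambda$, and $J(x_k)J(t_k)^{-1}$ and $J(y_k)J(t_k)^{-1}$ are non-zero elements of degree $\alpha_k$ in $\mathcal E_-\otimes1$ and $1\otimes\mathcal E_+$. Hence $\mathcal R$ is generated by the images of the $t_k^{\pm1},x_k,y_k$. By (3.1), denominators can be cleared on either side. ∎

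Recall that $U^+$ is an iterated Ore extension in $\ell$ variables. Hence $U^+\otimes U^+$ is a connected graded domain of global dimension $2\ell$, and $\mathcal R$ is a domain graded by $Q_+\times\Lambda$. The component of degree $(0,\lambda)$ is $\mathbb Ct_\lambda$. The component of $Q_+$-degree $\beta$ is
$$\mathcal R_\beta=\{x\in\mathcal R: t_\lambda^{-1}xt_\lambda=q^{(\lambda,\beta)}x\text{ for all }\lambda\}.\tag{3.2}$$

### 3.2. Soibelman representations

The algebra $\mathcal O(SU_q(2))$ is generated by the entries of the unitary
$$\begin{pmatrix}t&c\\-qc^*&t^*\end{pmatrix},$$
where $t=t_1$ and $c=y_1$. It acts on $\ell^2(\mathbb N_0)$ by $t\mapsto T$ and $c\mapsto Z$, with
$$Te_m=(1-q^{2m+2})^{1/2}e_{m+1},\qquad Ze_m=q^me_m .$$
Restriction to the $k$-th copy of $SU_{q_k}(2)$ gives a representation $\pi_k$ of $\mathcal A$. We write $\pi*\pi'$ for the tensor product of two representations.

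For a reduced word $w=s_{k_1}\cdots s_{k_m}$ put $\pi_w=\pi_{k_1}*\cdots*\pi_{k_m}$. We use three facts. For the first two see [KS] or [NT, Section 2]. The third follows from the formula for the Haar state in [RY].

* **(S1)** The irreducible representations of the enveloping $C^*$-algebra $C(G_q)$ are the $\pi_w*\chi$, where $w$ lies in the Weyl group and $\chi$ is evaluation at a point of the maximal torus.
* **(S2)** If $\xi\in V_\lambda$ is a unit vector of weight $w\lambda$, then $\pi_w(C_{\xi,v_\lambda})\ne0$. If $\zeta\perp U^+\xi$, then $\pi_w(C_{\zeta,v_\lambda})=0$.
* **(S3)** The representations $\pi_{w_0}*\chi$ for the longest element $w_0$ separate the points of $\mathcal A$.

The abelianization of $\mathcal A$ is the algebra of representative functions on the compact group of $*$-characters. By (S1) it is $\mathbb C[\Lambda]$. Thus every character of $\mathcal A$ is a point of the complexified torus.

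## 4. Uniform estimates

In this section we prove that the powers of $t_j$ are uniformly bounded below, even modulo the range of a power of $t_k$ for $k\neq j$.

**Lemma 4.1.** *Let $u,x$ be contractions on a Hilbert space $E$, and let $\delta>0$. Suppose that $\|u^n\xi\|\ge\delta\|\xi\|$ for all $n$ and $\xi$. Then $U=T\otimes u+Z\otimes x$ satisfies $\|U^n\xi\|\ge\delta'\|\xi\|$ for all $n$ and $\xi$, where $\delta'>0$ depends only on $\delta$ and $q$.*

*Proof.* Put $b=\prod_{m\ge1}(1-q^m)$. Write $\xi=\sum e_m\otimes\xi_m$ and $\eta=U^n\xi$, and expand $U^n$ into words in the two summands.

A word with $k$ letters $Z\otimes x$ maps $e_m\otimes E$ into $e_{m+n-k}\otimes E$. It is determined by the levels $m\le m_1\le\dots\le m_k$ at which these letters act, and its norm on $e_m\otimes E$ is at most $q^{m_1+\dots+m_k}$. For a fixed $k\ge1$ these bounds add up to at most $q^{mk}/b\le q^m/b$. The word with $k=0$ is bounded below by $b\delta$. Looking at the component $\eta_{m+n}$, we obtain
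$$\|\xi_m\|\le M\big(\|\eta_{m+n}\|+R_{m+1}\big),\qquad R_m:=\sum_{j\ge m}q^j\|\xi_j\|,\quad M:=(b^2\delta)^{-1}.\tag{4.1}$$
It follows that $R_m\le(1+Mq^m)R_{m+1}+Mq^m\|\eta\|$. Since $R_m\to0$, iteration gives $R_m\le M'q^m\|\eta\|$ with $M'=M(1-q)^{-1}\prod_{j\ge0}(1+Mq^j)$. Inserting this in (4.1) yields
$$\|\xi\|\le M\big(1+M'(1-q^2)^{-1/2}\big)\|\eta\|.\qquad∎$$

**Proposition 4.2.** *There is a $\delta>0$ such that in every unital $*$-representation of $\mathcal A$ on a Hilbert space $H$, and for all $m,n\ge0$ and $\xi\in H$,*

* **(a)** $\|t_j^n\xi\|\ge\delta\|\xi\|$ *for all $j$;*
* **(b)** $\operatorname{dist}(t_j^n\xi,\,t_k^mH)\ge\delta\operatorname{dist}(\xi,\,t_k^mH)$ *for all $j\ne k$.*

*Proof.* Statement (a) is the inequality $t_j^{*n}t_j^n\ge\delta^2$ in $C(G_q)$. Once it holds, the cokernel projection $f=1-t_k^m(t_k^{*m}t_k^m)^{-1}t_k^{*m}$ lies in $C(G_q)$, and (b) is the inequality $t_j^{*n}ft_j^n\ge\delta^2f$. Both can therefore be checked in irreducible representations. By (S1) it suffices to find, for each $w$, a constant which works for all $\pi_w*\chi$.

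We use induction on the length of $w$. In length zero the $t_j$ are scalars of modulus one, and there is nothing to prove. Let $\pi=\pi_l*\pi'$, where the result holds for $\pi'$ on $H'$. For the $l$-th copy of $SU_{q_l}(2)$, the vector $v_{\omega_j}$ is invariant when $j\ne l$, and it generates the two-dimensional representation when $j=l$. Thus
$$\pi(t_j)=1\otimes\pi'(t_j)\quad(j\ne l),\qquad \pi(t_l)=T\otimes\pi'(t_l)+Z\otimes\pi'(x_l),$$
with parameter $q_l$. Lemma 4.1 now gives (a).

Consider (b) with $k\ne l$. Then $H/t_k^mH=\ell^2(\mathbb N_0)\otimes E$, where $E=H'/t_k^mH'$. For $j\ne l$ the claim is the induction hypothesis. For $j=l$, note that $t_l$ and $x_l$ commute with $t_k$ by (3.1). They descend to contractions on $E$, and Lemma 4.1 applies with a constant independent of $m$.

The case $k=l$ follows by symmetry. Let $\delta\le1$ be a constant for the cases already proved, and put $\varepsilon=\|t_j^n\xi-t_l^m\eta\|$. By (b) for the pair $(l,j)$ there is a $\zeta$ with $\|\eta-t_j^n\zeta\|\le\varepsilon/\delta$. Then $\|t_j^n(\xi-t_l^m\zeta)\|\le2\varepsilon/\delta$, and (a) gives $\operatorname{dist}(\xi,t_l^mH)\le2\varepsilon/\delta^2$. ∎

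## 5. The rigidity theorem

In this section we prove Theorem 2 and compute the twisted index pairing.

*Proof of Theorem 2.* We have $Fe-eFe=(1-e)[F,e]\in\mathscr L^p$. We may therefore work in $e\mathcal Ne$, writing $1$ for $e$ and $F$ for $eFe$. This operator is a selfadjoint contraction in $\mathcal N^\sigma$, with $[F,\mathcal A]\subseteq\mathscr L^p$ and $F^2-1\in\mathscr L^p$.

Let $u=t_j$ and $v=t_k$ be the two eigenvectors. By Lemma 2.1 and (N2) there is an $\varepsilon\in(0,1)$ such that
$$|xu|_p\le\varepsilon|x|_p,\qquad|xv|_p\le\varepsilon|x|_p\qquad(x\in\mathscr L^p).\tag{5.1}$$
Put $L_n=(u^{*n}u^n)^{-1}u^{*n}$ and $f_n=1-u^nL_n$. These operators are analytic, $\|L_n\|\le\delta^{-1}$, and $f_n$ is the cokernel projection of $u^n$. Proposition 4.2 and (N1) give
$$\delta|x|_p\le|u^nx|_p,\qquad\delta|x|_p\le|v^nx|_p,\qquad\delta|f_nx|_p\le|f_nv^nx|_p.\tag{5.2}$$
If $x\in\mathscr L^p$ commutes with $u$, then $\delta|x|_p\le|xu^n|_p\le\varepsilon^n|x|_p$ for all $n$. The same argument applies to $v$. Hence:
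$$\text{an element of }\mathscr L^p\text{ which commutes with }u\text{ or with }v\text{ is zero.}\tag{5.3}$$
In particular $F'$ is unique.

*Step 1: we correct $F$ so that it commutes with $u$.* All estimates refer to $|\cdot|_p$. By the Leibniz rule and (5.1), the sequences $Y_n=[F,u^n]$ and $W_n=[F,v^n]$ are bounded. Expanding $[F,u^nv^n]=[F,v^nu^n]$ gives
$$Y_nv^n+u^nW_n=W_nu^n+v^nY_n .$$
Since $f_nu^n=0$, we get $f_nv^nY_n=f_n(Y_nv^n-W_nu^n)=O(\varepsilon^n)$. By (5.2), $f_nY_n=O(\varepsilon^n)$.

Put $X_n=L_nY_n$. Then $X_n\in\mathscr L^p\cap\mathcal N^\sigma$, $\|X_n\|\le2/\delta$, and
$$u^nX_n=Y_n+O(\varepsilon^n).\tag{5.4}$$
The identity $Y_{n+1}=uY_n+Y_1u^n$ shows that $u^{n+1}(X_{n+1}-X_n)=O(\varepsilon^n)$. By (5.2) the sequence $X_n$ is Cauchy, so it converges to some $X\in\mathscr L^p\cap\mathcal N^\sigma$.

We also have $Y_{n+1}=u^nY_1+Y_nu$. With (5.4) this gives $u^n(uX_{n+1}-X_nu-Y_1)=O(\varepsilon^n)$. Using (5.2) and passing to the limit, we obtain $uX-Xu=[F,u]$. Thus $F':=F+X$ commutes with $u$.

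*Step 2: $F'$ commutes with $\mathcal A$.* If $a\in\mathcal A$ commutes with $u$, then so does $[F',a]\in\mathscr L^p$, and (5.3) gives $[F',a]=0$. This applies to $a=v$. The same argument then applies to every $a$ which commutes with $v$.

By (3.1), each of the elements $t_l,x_l,y_l$ commutes with $u$ or with $v$, and hence with $F'$. For an arbitrary $a\in\mathcal A$, Lemma 3.1 now provides a $\lambda$ with $0=[F',t_\lambda a]=t_\lambda[F',a]$. Since $t_\lambda$ is injective, $[F',a]=0$.

*Step 3: conclusion.* The operators $F'-F'^*$ and $F'^2-1$ lie in $\mathscr L^p$ and commute with $u$. So does $\gamma F'+F'\gamma$ in the even case. They vanish by (5.3), and Lemma 2.3 completes the proof. ∎

Following [Ka, Sections 6 and 7], a unitary $w\in M_m(\mathcal A)$ is *right modular* if $u_z:=w^*\sigma_z(w)$ is a scalar matrix for all $z$. Put $g=u_{-i}$, and let $\psi=\phi(g^{1/2}\cdot g^{1/2})=\phi(w\cdot w^*)$ on $M_m(\mathcal N)$. With $P=(1+F)/2$, the twisted index is
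$$\mathrm{Ind}_\phi(PwP)=\psi\big(P\wedge w^*(1-P)w\big)-\phi\big(P\wedge w(1-P)w^*\big).$$

**Corollary 5.1.** *Suppose that the module in Theorem 2 is odd and that $e=1$. Then there is a real constant $C$ such that, for every right modular unitary $w\in M_m(\mathcal A)$,*
$$\mathrm{Ind}_\phi(PwP)=C\,\big(\mathrm{Tr}(g)-m\big).$$

*Proof.* For projections in the centralizer with $\phi$-compact difference, put
$$[P_1:P_2]=\phi(P_1\wedge(1-P_2))-\phi(P_2\wedge(1-P_1)).$$
This is the Breuer index of $P_2P_1$ as a map between the ranges, so $[P_1:P_3]=[P_1:P_2]+[P_2:P_3]$; see [CPRS]. Let $P'=(1+F')/2$, and let $C=[P:P']$, computed in $\mathcal N^\sigma$. In $M_m(\mathcal N)$ the projection $wPw^*$ lies in the centralizer, and $wP'w^*=P'$. Therefore
$$\mathrm{Ind}_\phi(PwP)=[wPw^*:P]=[wPw^*:wP'w^*]+[P':P]=C\,\mathrm{Tr}(g)-Cm.\qquad∎$$

**Remark 5.2.** The twist used for $SU_q(2)$ in [Ka] has the analogue $\sigma_i(C_{\xi,\eta})=q^{(\rho,\mathrm{wt}\,\eta)}C_{\xi,\eta}$ for any $G$. For $r\ge2$ the corollary applies to every odd unital module with this twist. The corepresentation unitary of $V_\lambda$ then has index $C\sum_\mu(q^{-(\rho,\mu)}-1)$, where $\mu$ runs through the weights of $V_\lambda$ with multiplicity.

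## 6. Twisted homology in the top degree

In this section we show that, in higher rank, Theorem 2 covers all twists with homology in degree $d$.

An automorphism of $\mathcal A$ is called *toric* if it has the form
$$C_{\xi,\eta}\mapsto z_1(\mathrm{wt}\,\xi)\,z_2(\mathrm{wt}\,\eta)\,C_{\xi,\eta},\qquad z_1,z_2\in\mathrm{Hom}(\Lambda,\mathbb C^\times).$$
The next result is the duality theorem of Brown and Zhang. The regularity theorem in [GZ] assumes that $q$ is transcendental, so we check the hypothesis of the duality theorem for all $q\in(0,1)$.

**Proposition 6.1.** *We have $H_n(\mathcal A,M)=0$ for all $n>d$ and all bimodules $M$. There is a toric automorphism $\nu$, with $z_1$ or $z_2$ equal to $q^{\pm(2\rho,\cdot)}$, such that for every automorphism $\sigma$,*
$$H_d(\mathcal A,\sigma)\cong\{x\in\mathcal A:\sigma(a)x=x\nu(a)\text{ for all }a\in\mathcal A\}.$$

*Proof.* By [BZ], the vanishing and the isomorphism hold for every noetherian AS-regular Hopf algebra of global dimension $d$ with bijective antipode. The automorphism $\nu$, or its inverse, is the square of the antipode composed with a one-sided translation by a character. In our case this has the stated form.

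For $q$ not a root of unity, $\mathcal A$ is noetherian of finite global dimension, and the spaces $E^n=\mathrm{Ext}^n_{\mathcal A}(\mathbb C,\mathcal A)$ are finite dimensional [GZ, Theorems 1.9 and 2.6, Lemma 2.3]. It remains to see that $E^d$ is one-dimensional and that the other $E^n$ vanish.

The tensor product of $\mathcal A$ with a finite dimensional module is free, and the antipode exchanges left and right modules. Hence $\mathrm{Ext}^m_{\mathcal A^{op}}(E^n,\mathcal A)$ has dimension $\dim E^m\cdot\dim E^n$. These spaces form the second page of the biduality spectral sequence, which converges to $\mathbb C$ in total degree $m-n=0$. The non-zero term with $m$ minimal and $n$ maximal survives. So exactly one $E^n$ is non-zero, and it is one-dimensional.

This $n$ is the largest degree in which $\mathrm{Tor}^{\mathcal A}_*(\mathbb C_\chi,\mathbb C)$ is non-zero for some character $\chi$. All characters extend to $\mathcal R$, so these groups can be computed over $\mathcal R$. By Lemma 3.1 there is a spectral sequence
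$$H_a\big(\Lambda,\mathrm{Tor}_b^{U^+\otimes U^+}(\mathbb C,\mathbb C)\otimes\chi\big)\Rightarrow\mathrm{Tor}^{\mathcal R}_{a+b}(\mathbb C_\chi,\mathbb C).$$
It is confined to $a\le r$ and $b\le2\ell$, and the corner term is non-zero for a suitable $\chi$. Thus $n=d$. ∎

A central element of $\mathcal A$ lies in $\mathcal R_0=\mathbb C[\Lambda]$ by (3.2), and it is then a scalar by (3.1). So $H_d(\mathcal A,\nu)$ is one-dimensional. A generator is called the *fundamental class*.

**Proposition 6.2.** *Let $\sigma$ be any automorphism with $H_d(\mathcal A,\sigma)\neq0$. Then there is a $\beta\in Q_+$ such that $\sigma(t_\lambda)=q^{(\lambda,\beta)}t_\lambda$ for all $\lambda$. If $r\ge2$, then $\beta$ involves at least two simple roots.*

*Proof.* By Proposition 6.1 there is an $x\ne0$ such that $\sigma(t_\lambda)x$ is a non-zero multiple of $xt_\lambda$. Order the grading group of the domain $\mathcal R$, and compare the highest and the lowest degrees on the two sides. This shows that $\sigma(t_\lambda)$ is homogeneous of degree $(0,\lambda)$. Hence $\sigma(t_\lambda)=\kappa(\lambda)t_\lambda$ for a scalar $\kappa(\lambda)$. It follows that $\sigma$ extends to $\mathcal R$, and by (3.2) it preserves the $Q_+$-grading.

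Since $H_{d+1}(\mathcal A,\cdot)=0$, the group $H_d(\mathcal A,\sigma)$ embeds in $H_d(\mathcal A,{}_\sigma\mathcal R)$. The latter equals $H_d(\mathcal R,\sigma)$, because $\mathcal R$ is an Ore localization. The Hochschild complex of $\mathcal R$ is graded by $Q_+$, and we choose a degree $\beta$ in which $H_d(\mathcal R,\sigma)$ is non-zero.

Conjugation by a unit acts trivially on Hochschild homology. For the unit $t_\lambda$ it is the chain map
$$a_0\otimes a_1\otimes\cdots\otimes a_n\mapsto\sigma(t_\lambda)^{-1}a_0t_\lambda\otimes t_\lambda^{-1}a_1t_\lambda\otimes\cdots\otimes t_\lambda^{-1}a_nt_\lambda ,$$
which in degree $\beta$ is multiplication by $\kappa(\lambda)^{-1}q^{(\lambda,\beta)}$. Thus $\kappa(\lambda)=q^{(\lambda,\beta)}$.

Suppose that $\beta\in\mathbb N_0\alpha_k$. In degree $\beta$ the complex then only involves the subalgebra generated by $x_k$, $y_k$ and the $t_j^{\pm1}$. This is a localization of a quantum affine space in $r+2$ variables. By the Koszul resolution, its Hochschild homology with any coefficients vanishes above degree $r+2$. Hence $2\ell+r\le r+2$, which forces $r=1$. ∎

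*Proof of Theorem 1, (2)⇒(3).* Suppose that a Chern character has dimension $d$ and that $r\ge2$. Then $H_d(\mathcal A,\sigma_i)\ne0$. By Proposition 6.2, at least two of the $t_k$ are eigenvectors of $\sigma_i$ with eigenvalue $q^{(\omega_k,\beta)}<1$. By Theorem 2 the Chern character is zero, which is a contradiction. ∎

## 7. The fundamental class and cup products

In this section we prove Theorem 3.

### 7.1. The building block

Let $\mathcal T_q$ be the unital $*$-algebra generated by $T$ and $Z$. Its defining relations are
$$Z=Z^*,\qquad ZT=qTZ,\qquad TT^*=1-Z^2,\qquad T^*T=1-q^2Z^2 .$$
It is the coordinate algebra of an equatorial Podleś sphere, and it embeds in the quantum torus generated by $T^{\pm1}$ and $Z^{\pm1}$.

Let $\sigma^{(h)}$ be the automorphism with $T\mapsto q^hT$, $T^*\mapsto q^{-h}T^*$ and $Z\mapsto Z$. Hadfield proved that $H_n(\mathcal T_q,\sigma)=0$ for $n>2$ and every $\sigma$, and that $H_2(\mathcal T_q,\sigma^{(h)})$ is one-dimensional for every positive integer $h$ [Ha, Section 4].

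Let $V$ be the unilateral shift. We represent $a\in\mathcal T_q$ on $\ell^2(\mathbb N_0)\oplus\ell^2(\mathbb N_0)$ by $a\oplus VaV^*$, in the manner of Pimsner's construction for Toeplitz algebras [Pi]. Let $F$ be the flip, $\gamma=1\oplus(-1)$, and $\phi=\mathrm{Tr}((Z^{-h}\oplus Z^{-h})\,\cdot)$. For a monomial $a$, the operator $a-VaV^*$ is a weighted shift with weights $O(q^m)$. By (N3) we obtain an even modular Fredholm module $\mathcal F^{(h)}$ with twist $\sigma^{(h)}$, which is $p$-summable for all $p>h$.

**Lemma 7.1.** *If $h$ is a positive even integer, then $\mathrm{Ch}(\mathcal F^{(h)})$ has dimension $2$.*

*Proof.* The unit is $e=1\oplus VV^*$. Let $p_0=1-VV^*$. Then $\gamma F[F,e]=-[F,e]^2=p_0\oplus p_0$, so $\mathrm{Ch}(e,\dots,e)=\pm1$. Evaluation at the unit is compatible with $S$ up to non-zero constants. It therefore suffices to show that every $\sigma^{(h)}$-twisted trace $\omega$ vanishes at the unit.

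The identity $\omega(T^*Z^mT)=q^h\omega(TT^*Z^m)$ reads
$$(q^m-q^h)\,\omega(Z^m)=(q^{m+2}-q^h)\,\omega(Z^{m+2}).$$
Using it for $m=0,2,\dots,h-2$ gives $(1-q^h)\,\omega(1)=0$. ∎

### 7.2. The Soibelman embedding

Fix a reduced word $w_0=s_{k_1}\cdots s_{k_\ell}$. The positive roots are $\beta_j=s_{k_1}\cdots s_{k_{j-1}}\alpha_{k_j}$. Let $\mathcal T_j$ be a copy of $\mathcal T_{q_{k_j}}$ with generators $T_j,Z_j$, and put
$$\mathcal B=\mathcal T_1\otimes\cdots\otimes\mathcal T_\ell\otimes\mathbb C[\Lambda].$$
Let $\mathrm{res}:\mathcal A\to\mathbb C[\Lambda]$ be restriction to the torus. We regard $\iota_j=\pi_{k_{j+1}}*\cdots*\pi_{k_\ell}*\mathrm{res}$ as a map into the last factors of $\mathcal B$. By (S3), $\iota:=\iota_0$ is injective.

Every toric automorphism extends to $\mathcal B$. To see this, give $T,T^*,Z$ the degrees $1,-1,0$. If $\pi_k(C_{\xi,\eta})\ne0$, it is homogeneous of degree $m=\frac12\langle\mathrm{wt}\,\xi+\mathrm{wt}\,\eta,\alpha_k^\vee\rangle$, and $\mathrm{wt}\,\xi=s_k(\mathrm{wt}\,\eta)+m\alpha_k$. Hence a term of $\iota(C_{\xi,\eta})$ with degrees $m_1,\dots,m_\ell$ has last factor $e^{\mathrm{wt}\,\eta}$ and satisfies $\mathrm{wt}\,\xi=w_0(\mathrm{wt}\,\eta)+\sum m_j\beta_j$. The extension is therefore
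$$T_j\mapsto z_1(\beta_j)T_j,\quad T_j^*\mapsto z_1(\beta_j)^{-1}T_j^*,\quad Z_j\mapsto Z_j,\quad e^\mu\mapsto z_1(w_0\mu)z_2(\mu)e^\mu.\tag{7.1}$$

**Proposition 7.2.** *The map $\iota_*:H_d(\mathcal A,\nu)\to H_d(\mathcal B,\nu)$ is injective.*

*Proof.* The algebra $\mathcal B$ embeds in a quantum torus. It is thus a domain of finite Gelfand–Kirillov dimension, and all its subalgebras are Ore domains. Let $\mathcal K_j$ be the division subalgebra of $\mathrm{Frac}(\mathcal B)$ generated by $\iota(\mathcal A)$ and $Z_1,\dots,Z_j$. It is invariant under $*$ and $\nu$.

We claim that $Z_j^2\in\mathcal K_{j-1}$, and that $\mathcal K_j$ contains $\mathcal T_j$ and $\iota_j(\mathcal A)$. By induction we may assume that $\iota_{j-1}(\mathcal A)\subseteq\mathcal K_{j-1}$. Put $k=k_j$ and $w=s_{k_{j+1}}\cdots s_{k_\ell}$. Since $s_kw$ is longer than $w$, we have $n=\langle w\rho,\alpha_k^\vee\rangle\ge1$. A unit vector $\xi_0\in V_\rho$ of weight $w\rho$ is then a highest weight vector for $SU_{q_k}(2)$, and it generates a module with orthonormal weight basis $\xi_0,\dots,\xi_n$.

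By (S2), $g=\iota_j(C_{\xi_0,v_\rho})$ is non-zero, while $\iota_j(C_{\xi_m,v_\rho})=0$ for $m\ge1$. Up to non-zero scalars this gives
$$\iota_{j-1}(C_{\xi_0,v_\rho})=T_j^n\,g,\qquad\iota_{j-1}(C_{\xi_1,v_\rho})=Z_jT_j^{n-1}g .$$
Hence $\mathcal K_{j-1}$ contains $T_jZ_j^{-1}$, and also
$$(T_jZ_j^{-1})^*(T_jZ_j^{-1})=Z_j^{-2}-q_k^2 .$$
So $Z_j^2\in\mathcal K_{j-1}$ and $\mathcal T_j\subseteq\mathcal K_j$. Since $\iota_{j-1}=\pi_k*\iota_j$, the antipode expresses $\iota_j(\mathcal A)$ in terms of $\mathcal T_j$ and $\iota_{j-1}(\mathcal A)$. This proves the claim, and it shows that $\mathcal K_\ell=\mathrm{Frac}(\mathcal B)$.

The automorphism $\mathrm{Ad}\,Z_j$ of $\mathcal B$ is diagonalizable with positive eigenvalues. Its square preserves $\mathcal K_{j-1}\cap\mathcal B$, so this algebra is spanned by eigenvectors. Thus $\mathrm{Ad}\,Z_j$ preserves $\mathcal K_{j-1}\cap\mathcal B$ and its ring of fractions $\mathcal K_{j-1}$. It follows that either $\mathcal K_j=\mathcal K_{j-1}$, or $\mathcal K_j=\mathcal K_{j-1}\oplus\mathcal K_{j-1}Z_j$ is a crossed product by $\mathbb Z/2$.

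As in Proposition 6.2, the fundamental class is non-zero in $H_d(\mathcal K_0,\nu)$. Suppose that it is non-zero in $H_d(\mathcal K_{j-1},\nu)$ and that $\mathcal K_j\ne\mathcal K_{j-1}$. In characteristic zero the spectral sequence for crossed products [Lor] gives
$$H_d(\mathcal K_j,\nu)=H_d(\mathcal K_{j-1},{}_\nu\mathcal K_j)_{\mathbb Z/2},$$
where $\mathbb Z/2$ acts by $\mathrm{Ad}\,Z_j$. The coinvariants of $H_d(\mathcal K_{j-1},\nu)$ form a direct summand.

Our class comes from $\mathcal K_{j-1}\cap\mathcal B$, so it is a sum of eigenvectors with positive eigenvalues. Since the action on homology is an involution, the class is invariant. It therefore survives in $H_d(\mathcal K_j,\nu)$. By induction it is non-zero in $H_d(\mathcal K_\ell,\nu)$, and hence in $H_d(\mathcal B,\nu)$. ∎

*Proof of Theorem 3.* The Künneth formula gives
$$H_d(\mathcal B,\nu)=H_2(\mathcal T_1,\nu)\otimes\cdots\otimes H_2(\mathcal T_\ell,\nu)\otimes H_r(\mathbb C[\Lambda],\nu),\tag{7.2}$$
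and this space is non-zero by Proposition 7.2. The last factor vanishes unless $\nu$ is the identity on $\mathbb C[\Lambda]$. In that case it is $\mathbb C[\Lambda]\cdot\mathrm{vol}$, where $\mathrm{vol}$ is the invariant volume form of the torus.

By (7.1) we conclude that $z_2(\mu)=z_1(-w_0\mu)$. Proposition 6.1 now gives $z_1=z_2=q^{\pm(2\rho,\cdot)}$, and Proposition 6.2 fixes the sign:
$$\nu(C_{\xi,\eta})=q^{(2\rho,\,\mathrm{wt}\,\xi+\mathrm{wt}\,\eta)}C_{\xi,\eta}.$$
This is the inverse of the twist of the Haar state. On $\mathcal T_j$ it acts as $\sigma^{(h_j)}$, where $h_j=2\langle\rho,\beta_j^\vee\rangle$ is a positive even integer.

Next we locate the fundamental class in (7.2). The line $H_d(\mathcal A,\nu)$ has some weight $\mu$ for the toric automorphisms with $z_1=1$. The antilinear chain isomorphism
$$a_0\otimes\cdots\otimes a_n\mapsto(-1)^{n(n+1)/2}\,\nu(a_0^*)\otimes a_n^*\otimes\cdots\otimes a_1^*$$
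reverses weights, so $\mu=0$. By (7.1) these automorphisms act only on the last factor of $\mathcal B$. The image of the fundamental class is therefore $c_1\otimes\cdots\otimes c_\ell\otimes\mathrm{vol}$, where $c_j$ generates the line $H_2(\mathcal T_j,\nu)$.

Let $\mathcal F_j=\mathcal F^{(h_j)}$ for $j\le\ell$. On each of the $r$ circle factors of $\mathbb C[\Lambda]$ take the Hardy space Fredholm module, whose character is a non-zero multiple of $\int a_0\,da_1$. By Lemma 7.1, $\mathrm{Ch}(\mathcal F_j)$ is $S$-equivalent to a $2$-cocycle $\psi_j$ with $\psi_j(c_j)\ne0$ for $j\le\ell$.

We use two standard properties of the cup product: it commutes with $S$, and it induces the external product on Hochschild classes, both up to non-zero constants [Co, III.1], [Lod, 4.4]. They hold for arbitrary cyclic modules, and hence in the twisted theory. The cup product of the $\ell+r$ Chern characters is thus $S$-equivalent to a cocycle of degree $d$ whose value on $c_1\otimes\cdots\otimes c_\ell\otimes\mathrm{vol}$ is a non-zero multiple of $\prod_j\psi_j(c_j)$. Its pull-back to $\mathcal A$ is non-zero on the fundamental class. ∎

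## 8. Example: Quantum SU(2)

In this section we prove (3)⇒(1) in Theorem 1. We lift the Fredholm module of [MNW], with the weight used in [RSY, Section 6.1], to a modular spectral triple.

Let $W$ be the bilateral shift on $\ell^2(\mathbb Z)$, and let $Ne_n=ne_n$. Represent $\mathcal O(SU_q(2))$ on $H=\ell^2(\mathbb N_0)\otimes\ell^2(\mathbb Z)$ by $t\mapsto T\otimes1$ and $c\mapsto Z\otimes W$. Put
$$D=Z^{-1}\otimes(N+\tfrac12),\qquad\phi=\mathrm{Tr}\big((Z^{-2}\otimes1)\,\cdot\big).$$
Then $\sigma_i(t)=q^2t$ and $\sigma_i(c)=c$, so $\sigma_i=\nu$. Let $\theta=\sigma_{-i/2}$.

**Proposition 8.1.** *The triple $(\mathcal O(SU_q(2)),\mathcal L(H),D)$ is an odd Lipschitz regular modular $\theta$-spectral triple. It is $p$-summable for every $p>2$, and its Chern character has dimension $3$.*

*Proof.* The twisted commutators $Da-\theta(a)D$ and $|D|a-\theta(a)|D|$ vanish for $a=t,t^*$. For $a=c,c^*$ they are bounded weighted shifts on $\ell^2(\mathbb Z)$. By the twisted Leibniz rule they are bounded and analytic for all $a$. Moreover,
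$$\phi(|D|^{-p})=\sum_{m\ge0,\ n\in\mathbb Z}q^{(p-2)m}|n+\tfrac12|^{-p},$$
which is finite for $p>2$. We take $p=3$, so that the Chern character has degree $3$.

The phase of $D$ is the module of [RSY], and the last assertion is their result. Here is a direct verification. The unitary
$$U=\begin{pmatrix}c&t\\t^*&-qc^*\end{pmatrix}$$
lies in the centralizer of $\phi\otimes\mathrm{Tr}(g\,\cdot)$, where $g=\mathrm{diag}(q^2,1)$. A $\nu$-twisted cyclic cocycle, combined with $\mathrm{Tr}(g\,\cdot)$, restricts to an ordinary cyclic cocycle on the fixed point algebra in $M_2(\mathcal A)$. It therefore pairs with $U$, and this pairing is compatible with $S$.

For a $1$-cocycle $\psi$ the pairing is
$$q^2\psi(c^*,c)+q^2\psi(t,t^*)+\psi(t^*,t)+q^2\psi(c,c^*),$$
which vanishes by twisted cyclicity. On the other hand, the value of the Chern character on $(U^*,U,U^*,U)$ is
$$8(q^4-q^2)\sum_{m\ge0}q^{2m}=-8q^2\neq0 .$$
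So the Chern character is not $S$-equivalent to a class of degree $1$. ∎
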